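\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Clusters, cuts and Whitehead's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapovich proved that the images of random elements of a free group under a fixed non-simple automorphism have nearly equal normalized Whitehead graphs and are all shortened by one Whitehead automorphism. We give a short, self-contained proof that uses neither peak reduction nor Whitehead's theorem. The shortening automorphism is read off from a minimum cut of the boundary of the free group.
\end{abstract}

\section{Introduction}

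Whitehead's algorithm~\cite{Wh} decides whether two elements of a free group lie in the same automorphic orbit. It begins by shortening each of them as far as possible, using a finite list of elementary automorphisms. In experiments with this stage, Haralick, Miasnikov and Myasnikov found that automorphic images of random words fall into ``clusters''. The words in a cluster have similar two-letter statistics, and a single move shortens them all. Kapovich~\cite{Ka2} describes these experiments and explains them by the theorem that we reprove here. We first set up the notation for its statement.

\begin{conv}
Let $F=F(A)$ be free of finite rank $k\ge2$, and put $\Sigma=A\cup A^{-1}$ and $q=2k-1$. We write $|g|$ and $\|g\|$ for the reduced and cyclically reduced lengths of $g$, and $C$ for the set of nontrivial cyclically reduced words.

An automorphism $\tau$ is a \emph{Whitehead automorphism} if it permutes $\Sigma$ (a \emph{relabelling}), or if there is $c\in\Sigma$ with $\tau(x)\in\{x,xc,c^{-1}x,c^{-1}xc\}$ for all $x\in\Sigma$. Products of a relabelling and an inner automorphism are called \emph{simple}. They form a group.

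For $v,g\ne1$, let $\langle v,g\rangle$ be the number of positions in the cyclic word of $g$ from which $v$ can be read, going round as often as necessary. The \emph{Whitehead graph} $\Gamma_g$ is the complete graph on $\Sigma$ with the label $\langle x^{-1}y,g\rangle+\langle y^{-1}x,g\rangle$ on the edge $\{x,y\}$. Dividing the labels by their sum $\|g\|$ gives the \emph{normalized} graph $[\Gamma_g]$. The distance $d$ between two such graphs is the largest absolute difference of corresponding labels.

The boundary $\partial F$ consists of the infinite reduced words $\omega$, and $\omega_n$ is the prefix of length $n$. Under the \emph{uniform measure} $m_A$, each $\omega_n$ is uniformly distributed among the $2kq^{n-1}$ reduced words of length $n$. A subset of $Y\subseteq F$ is \emph{exponentially $Y$-generic} if the proportion of $\{g\in Y:|g|\le n\}$ that it omits is $O(\sigma^n)$ for some $0<\sigma<1$.
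\end{conv}

\begin{theor}[Kapovich~\cite{Ka2}]\label{A}
Let $\phi\in Aut(F)$ be non-simple. There are a Whitehead automorphism $\tau$ and a cyclic word $w$ for which the following hold.
\begin{enumerate}
\item For $m_A$-almost every $\omega$ we have $\|\tau\phi(\omega_n)\|<\|\phi(\omega_n)\|$ for all large $n$, and $[\Gamma_{\phi(\omega_n)}]\to[\Gamma_{\phi(w)}]$.
\item For each $\epsilon>0$, all $f$ in some exponentially $C$-generic set $U\subseteq C$ satisfy
\begin{equation}\label{goal}
\|\tau\phi(f)\|<\|\phi(f)\|\quad\text{and}\quad
d\big([\Gamma_{\phi(f)}],[\Gamma_{\phi(w)}]\big)\le\epsilon.
\end{equation}
\item For each $\epsilon>0$, all $f$ in some exponentially $F$-generic set $W\subseteq F$ satisfy~\eqref{goal}.
\end{enumerate}
\end{theor}

The proof in~\cite{Ka2} models the uniform current by a long word, shows by a criterion from~\cite{KSS} that this word is strictly minimal, and obtains $\tau$ from Whitehead's theorem. Peak reduction is needed twice: to see that $\phi$ lengthens the word, and to shorten its image. The passage to random words then uses the theory of currents from~\cite{Ka1} and genericity results from~\cite{KKS,KSS}. The later treatment of more general random processes in~\cite{Ka3} also rests on peak reduction; see~\cite{HL,Di} for proofs of Whitehead's theorem.

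We find $\tau$ directly. Measure a subset of $\partial F$ by the mass of the geodesics joining it to its complement. For the uniform current the minimum cuts are exactly the half-trees (Lemma~\ref{min}). After twisting by a non-simple $\phi$, the half-tree of some letter $b$ is therefore not a minimum cut, although some minimum cut still separates $b^\infty$ from $b^{-\infty}$. One application of submodularity turns such a cut into a shortening Whitehead automorphism (Lemma~\ref{uncross}). These two short lemmas take the place of peak reduction and strict minimality. We never factor $\phi$, and we do not need to know that Whitehead automorphisms generate $Aut(F)$.

The only results used without proof are the extension of automorphisms to $\partial F$, Azuma's inequality, the Borel--Cantelli lemma and the existence of Euler circuits.

\section{Counting geodesics}

\begin{conv}
For $u\ne1$ the \emph{cylinder} $D_u\subseteq\partial F$ consists of the infinite words beginning with $u$. For $T\subseteq\Sigma$ put $D_T=\bigcup_{x\in T}D_x$. By compactness, every clopen set $S\subseteq\partial F$ is a finite disjoint union of cylinders. Its complement is denoted by $\overline S$.

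The ends of the Cayley tree lying beyond an oriented edge $(h,hx)$ form the \emph{half-tree} $hD_x$. The half-tree determines the edge, and reversing the edge gives the complement. Thus the half-trees are the cylinders and their complements. If $u$ ends with the letter $a$, then $D_u$ is a translate of $D_a$ and
\begin{equation}\label{flip}
u^{-1}D_u=\overline{D_{a^{-1}}}.
\end{equation}

Every $\phi\in Aut(F)$ extends to a homeomorphism of $\partial F$ satisfying $\phi(h\omega)=\phi(h)\phi(\omega)$ and $\phi(g^{\pm\infty})=\phi(g)^{\pm\infty}$ for $g\ne1$; see~\cite{Co}.
\end{conv}

\begin{defn}[Weights]
A \emph{weight} assigns a number $\mu(S,S')\ge0$ to each pair of disjoint clopen sets. It is required to be symmetric, finitely additive in each argument, and invariant: $\mu(hS,hS')=\mu(S,S')$ for $h\in F$. For $\phi\in Aut(F)$ we define another weight by
\[
(\phi\mu)(S,S')=\mu(\phi^{-1}S,\phi^{-1}S').
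\]
\end{defn}

For $g\ne1$, let $\eta_g(S,S')$ be the number of cosets $h\langle g\rangle$ such that one of the points $hg^{\infty},hg^{-\infty}$ lies in $S$ and the other in $S'$. For disjoint cylinders,
\begin{equation}\label{count}
\eta_g(D_u,D_v)=\langle u^{-1}v,g\rangle+\langle v^{-1}u,g\rangle .
\end{equation}
Indeed, the $h$-translate of the oriented axis of $g$ runs from $D_u$ to $D_v$ exactly when $h^{-1}[u,v]$ is a positively oriented segment of the axis. The cosets of such $h$ correspond to the $\langle g\rangle$-orbits of positively oriented segments of the axis labelled $u^{-1}v$, and there are $\langle u^{-1}v,g\rangle$ of these.

So $\eta_g$ is finite and is a weight, and the labels of $\Gamma_g$ are the numbers $\eta_g(D_x,D_y)$. The definition gives $\phi\eta_g=\eta_{\phi(g)}$.

For random variables on $(\partial F,m_A)$, write $Y_n\approx Z_n$ if for every $\delta>0$ the probability that $|Y_n-Z_n|>\delta n$ decays exponentially in $n$. This equivalence relation respects finite linear combinations.

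\begin{lem}\label{freq}
There is a weight $\nu$ such that $\eta_{\omega_n}(S,S')\approx n\,\nu(S,S')$ for all disjoint clopen $S,S'$. On disjoint cylinders it is given by
\begin{equation}\label{nu}
\nu(D_u,D_v)=\frac1{k\,q^{|u^{-1}v|-1}}.
\end{equation}
In particular, $\nu(S,S')$ is positive and rational when $S,S'$ are nonempty.
\end{lem}

\begin{proof}
Azuma's inequality~\cite{Az} says that a sum of $n$ martingale differences, each of absolute value at most $1$, exceeds $\delta n$ in absolute value with probability at most $2e^{-\delta^2n/2}$. Let $N(v)$ count the occurrences of $v\ne1$ in the ordinary word $\omega_n$. The inequality gives
\[
N(v)\approx\sum_{i=1}^n m_A(\omega_i\text{ ends with }v\mid\omega_{i-1}).
\]
Each letter after the first is uniform among the $q$ letters that do not cancel its predecessor. Hence, for $y\in\Sigma$ and $vy$ reduced,
\[
qN(y)\approx n-N(y^{-1}),\qquad qN(vy)\approx N(v).
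\]
Solving the first relation for $y$ and $y^{-1}$ together gives $N(y)\approx n/(2k)$. The second then gives $N(v)\approx n/(2kq^{|v|-1})$ by induction.

Write $\omega_n$ as a reduced product $tgt^{-1}$ with $g\in C$. If $|t|\ge j$, the last $j$ letters are determined by the first $j$, so this event has probability at most $q^{-j}$. Since $\langle v,\omega_n\rangle$ and $N(v)$ differ by at most $2|t|+|v|$, we get $\langle v,\omega_n\rangle\approx N(v)$.

Now \eqref{count} proves the assertion for cylinders, and additivity gives a limit $\nu(S,S')$ in general. As a limit in probability of the weights $\eta_{\omega_n}/n$, the function $\nu$ is a weight.
\end{proof}

\section{The cut functional}

\begin{defn}[Cuts]
A \emph{cut} is a nonempty proper clopen subset $S$ of $\partial F$. Its \emph{value} for a weight $\mu$ is $\mu[S]=\mu(S,\overline S)$. We say that $S$ \emph{splits} a cylinder if the cylinder meets both $S$ and $\overline S$.
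\end{defn}

Values are unchanged by translation and complementation, so $\mu[D_a]=\mu[D_{a^{-1}}]$ by~\eqref{flip}. Expanding by additivity gives \emph{submodularity}:
\begin{equation}\label{sub}
\mu[S]+\mu[D]-\mu[S\cup D]-\mu[S\cap D]=2\mu(S\setminus D,D\setminus S)\ge0.
\end{equation}

A cut $S$ splits only finitely many cylinders. If it splits none, it has the form $D_T$. Otherwise, let $D_u$ be a split cylinder with $|u|$ maximal, and let $a$ be the last letter of $u$. None of the cylinders $D_{ux}$ with $x\ne a^{-1}$ is split, so
\begin{equation}\label{deep}
u^{-1}(S\cap D_u)=D_T,\qquad\text{where }\ \emptyset\ne T\subsetneq\Sigma\setminus\{a^{-1}\}.
\end{equation}

\begin{lem}\label{min}
Half-trees have $\nu$-value $1/k$. Every other cut has larger $\nu$-value.
\end{lem}

\begin{proof}
By~\eqref{nu}, a translate of a cut $D_T$ has value $|T|(q+1-|T|)/(kq)$. This is $1/k$ for $|T|\in\{1,q\}$, which gives the half-trees, and is larger otherwise.

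Let $S$ be a cut that is not such a translate. By \eqref{flip} and \eqref{deep}, after translating $S$ we have
\[
S=D_T\sqcup R,\qquad \overline S=D_{T'}\sqcup R',
\]
where $\Sigma=T\sqcup T'\sqcup\{z\}$ with $T,T'$ nonempty, and $D_z=R\sqcup R'$. By our assumption $R,R'$ are nonempty too, so $\nu(R,R')>0$. Pick $x\in T$ and $y\in T'$. Decomposing $R$ into cylinders and using~\eqref{nu} shows that $\nu(R,D_y)=\nu(R,D_x)$. Since $|T|+|T'|=q$, we obtain
\begin{align*}
\nu[S]&>\nu(D_T,D_{T'})+\nu(R,D_y)+\nu(D_x,R')\\
&=\nu(D_T,D_{T'})+\nu(D_x,D_z)=\frac{|T||T'|+1}{kq}\ge\frac1k.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{uncross}
Let $\mu$ be a weight and let $b\in\Sigma$. Suppose that some cut $S$ contains exactly one of $b^\infty,b^{-\infty}$ and has $\mu[S]<\mu[D_b]$. Then there are $T\subseteq\Sigma$ and $a\in T$ with $a^{-1}\notin T$ and $\mu[D_T]<\mu[D_a]$.
\end{lem}

\begin{proof}
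Choose such an $S$ splitting as few cylinders as possible. If it splits none, then $S=D_T$, and we take for $a$ whichever of $b^{\pm1}$ lies in $T$.

Otherwise let $D=D_u$ be a split cylinder with $|u|$ maximal, and let $a$ be the last letter of $u$. Replacing $S$ by $\overline S$ if necessary, assume that $ua^\infty\in S$. If one of $b^{\pm\infty}$ lies in $D$, then it equals $ua^\infty$ and is already in $S$. So $S\cup D$ still contains exactly one of $b^{\pm\infty}$.

Moreover, $S\cup D$ splits fewer cylinders than $S$. It splits no cylinder contained in $D$, it agrees with $S$ outside $D$, and every cylinder containing $D$ was already split by $S$. By the choice of $S$,
\[
\mu[S\cup D]\ge\mu[D_b]>\mu[S].
\]
Now \eqref{sub} gives $\mu[S\cap D]<\mu[D]=\mu[D_a]$. Thus the set $T$ in~\eqref{deep} has $\mu[D_T]<\mu[D_a]$. It omits $a^{-1}$, and it contains $a$ because $ua^\infty\in S$.
\end{proof}

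\section{Whitehead automorphisms}

Let $a\in T\subseteq\Sigma$ with $a^{-1}\notin T$, and let $\chi$ be the indicator function of $T$. Define a Whitehead automorphism $\tau=\tau_{T,a}$ by
\[
\tau(a)=a,\qquad \tau(x)=a^{\chi(x)}\,x\,a^{-\chi(x^{-1})}\quad(x\ne a^{\pm1}).
\]
We need the classical length formula \cite[Proposition~I.4.16]{LS}, and we verify it in our notation.

\begin{lem}\label{length}
For every $g\ne1$ we have $\|\tau(g)\|-\|g\|=\eta_g[D_T]-\eta_g[D_a]$.
\end{lem}

\begin{proof}
By~\eqref{count}, $\eta_g[D_a]$ counts the letters $a^{\pm1}$ in the cyclic word of $g$, and $\eta_g[D_T]$ counts its adjacent pairs $st$ with $\chi(s^{-1})\ne\chi(t)$. If the cyclic word is a power of $a$, both sides of the formula vanish.

Otherwise consider its segments $xa^jy$ with $x,y\in\Sigma\setminus\{a^{\pm1}\}$ and $j\in\mathbb Z$. Applying $\tau$ replaces each $j$ by $j'=j+\chi(y)-\chi(x^{-1})$. If $y=x^{-1}$ then $j'=j\ne0$, so no further cancellation occurs. The number of counted pairs in $xa^jy$ is
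\[
\begin{cases}
(1-\chi(x^{-1}))+(j-1)+\chi(y)&\text{if }j>0,\\
|\chi(y)-\chi(x^{-1})|&\text{if }j=0,\\
\chi(x^{-1})+(-j-1)+(1-\chi(y))&\text{if }j<0.
\end{cases}
\]
This is $|j'|$ in every case, so both sides equal $\sum(|j'|-|j|)$.
\end{proof}

\begin{lem}\label{simple}
If $\psi\in Aut(F)$ and $\psi(D_x)$ is a half-tree for every $x\in\Sigma$, then $\psi$ is simple.
\end{lem}

\begin{proof}
These $q+1$ half-trees partition $\partial F$. Write one of them as $hD_z$. Each of the other $q$ is properly contained in $\overline{hD_z}$, so it lies in one of the $q$ half-trees $hD_y$, $y\ne z$. Since they cover all of these, $\psi(D_x)=hD_{\pi(x)}$ for a permutation $\pi$ of $\Sigma$.

Applying $\psi$ to $xD_{x^{-1}}=\overline{D_x}$ gives $\psi(x)hD_{\pi(x^{-1})}=\overline{hD_{\pi(x)}}$. The edge of the left side starts at $\psi(x)h$, and that of the right side starts at $h\pi(x)$. Hence $\psi(x)=h\pi(x)h^{-1}$ for all $x\in\Sigma$.
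\end{proof}

\section{Proof of the main result}

Fix a non-simple $\phi\in Aut(F)$ and put $\mu=\phi\nu$.

\begin{prop}\label{word}
There is a cyclic word $w$ such that the labels of $\Gamma_{\phi(w)}$ are proportional to the numbers $\mu(D_x,D_y)$.
\end{prop}

\begin{proof}
These numbers are positive rationals; let $M$ be a common denominator. Form a directed graph on $\Sigma$ with $M\mu(D_{x^{-1}},D_y)$ edges from $x$ to $y$ whenever $y\ne x^{-1}$. It is strongly connected because $k\ge2$. At each vertex $x$ the out-degree $M\mu[D_{x^{-1}}]$ equals the in-degree $M\mu[D_x]$, so there is an Euler circuit. Its successive vertices spell a word $g\in C$, and $\Gamma_g$ has labels $2M\mu(D_x,D_y)$. Let $w$ be the cyclic word of $\phi^{-1}(g)$.
\end{proof}

\begin{prop}\label{move}
There are $T\subseteq\Sigma$ and $a\in T$ with $a^{-1}\notin T$ and $\mu[D_T]<\mu[D_a]$.
\end{prop}

\begin{proof}
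By Lemma~\ref{simple}, there is $b\in\Sigma$ such that $\phi^{-1}(D_b)$ is not a half-tree. Choose a cylinder $H$ containing exactly one of the two distinct points $\phi^{-1}(b^{\pm\infty})$. Then $\phi(H)$ contains exactly one of $b^{\pm\infty}$, and Lemma~\ref{min} gives
\[
\mu[\phi(H)]=\nu[H]=1/k<\nu[\phi^{-1}(D_b)]=\mu[D_b].
\]
Apply Lemma~\ref{uncross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $w$ from Proposition~\ref{word} and $\tau=\tau_{T,a}$ from Proposition~\ref{move}. For disjoint clopen sets $S,S'$, Lemma~\ref{freq} gives
\[
\eta_{\phi(\omega_n)}(S,S')=\eta_{\omega_n}(\phi^{-1}S,\phi^{-1}S')\approx n\,\mu(S,S').
\]
By Lemma~\ref{length}, therefore,
\[
\|\tau\phi(\omega_n)\|-\|\phi(\omega_n)\|\approx n\big(\mu[D_T]-\mu[D_a]\big),
\]
where the coefficient of $n$ is negative. Also, the labels of $\Gamma_{\phi(\omega_n)}$ are $\approx n\,\mu(D_x,D_y)$. Normalization is scale-invariant, is continuous at the positive vector $(\mu(D_x,D_y))_{\{x,y\}}$, and sends this vector to $[\Gamma_{\phi(w)}]$.

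Given $\epsilon>0$, let $W$ be the set of all $f\ne1$ satisfying~\eqref{goal}. We have shown that
\[
m_A(\omega_n\notin W)=O(\sigma^n)
\]
for some $\sigma<1$, which we may take larger than $1/q$. By the Borel--Cantelli lemma, almost surely $\omega_n\in W$ for all large $n$. Taking $\epsilon=1,\frac12,\frac13,\dots$ proves part~(1).

The number of elements of length at most $n$ outside $W$ is
\[
O\Big(\sum_{i=0}^n q^i\sigma^i\Big)=O(q^n\sigma^n).
\]
Both $C$ and $F$ have at least $q^{n-1}$ elements of length $n$, since every reduced word of length $n-1$ extends to a cyclically reduced word of length $n$. So $U=W\cap C$ and $W$ satisfy parts (2) and~(3).
\end{proof}

\begin{rem}
Whitehead's length-reduction theorem, which we have not used, also follows from Lemma~\ref{uncross}. Suppose that no Whitehead automorphism decreases $\|g\|$, where $g\ne1$, and let $\psi\in Aut(F)$. The abelianization of $\psi$ has nonzero determinant, so there is a permutation $\pi$ of $A$ such that $\pi(b)$ has nonzero exponent sum in $\psi(b)$ for each $b\in A$. The axis of $\psi(b)$ then contains an edge labelled $\pi(b)$, so a translate $H$ of $D_{\pi(b)}$ separates its endpoints. Lemmas~\ref{uncross} and~\ref{length} give
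\[
\eta_g[D_b]\le\eta_g[\psi^{-1}H]=\eta_{\psi(g)}[D_{\pi(b)}].
\]
Summing over $b\in A$ yields $\|g\|\le\|\psi(g)\|$.
\end{rem}

\section{Acknowledgements}

The plan of shortening the image of the uniform current and then passing to random words is Kapovich's~\cite{Ka2}; Proposition~\ref{move} is the descent step of his ``Ideal Whitehead Algorithm''. He also obtains $w$ from an Euler circuit, in a de Bruijn graph whose order depends on $\phi$. The weights $\eta_g$ and $\nu$ are the counting and uniform currents of~\cite{Ka1}, symmetrized and restricted to products of clopen sets. Francaviglia~\cite{Fr} likewise evaluates the uniform current on products of preimages of cylinders. The frequency estimate behind Lemma~\ref{freq} is well known; compare~\cite{KKS,KSS}.

Cuts in the finite Whitehead graph underlie both the proof of peak reduction in~\cite{HL,LS} and the minimization algorithm of Roig, Ventura and Weil~\cite{RVW}. Uncrossing by submodularity is a standard technique, applied to ends of graphs by Dunwoody~\cite{Du}. The closest relative of Lemma~\ref{uncross} known to us is Whitehead's original topological argument, translated into graph theory by Dicks~\cite{Di}. That argument compares two whole bases, whereas Lemma~\ref{uncross} treats a single cut, which need not come from a basis.

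\begin{thebibliography}{99}

\bibitem{Az} K.~Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. \textbf{19} (1967), 357--367.

\bibitem{Co} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem{Di} W.~Dicks, \emph{A graph-theoretic proof for Whitehead's second free-group algorithm}, arXiv:1706.09679.

\bibitem{Du} M.~J.~Dunwoody, \emph{Cutting up graphs}, Combinatorica \textbf{2} (1982), 15--23.

\bibitem{Fr} S.~Francaviglia, \emph{Geodesic currents and length compactness for automorphisms of free groups}, arXiv:math/0602555.

\bibitem{HL} P.~J.~Higgins and R.~C.~Lyndon, \emph{Equivalence of elements under automorphisms of a free group}, J. London Math. Soc. (2) \textbf{8} (1974), 254--258.

\bibitem{KKS} V.~Kaimanovich, I.~Kapovich and P.~Schupp, \emph{The Subadditive Ergodic Theorem and generic stretching factors for free group automorphisms}, arXiv:math/0504105.

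\bibitem{Ka1} I.~Kapovich, \emph{Currents on free groups}, arXiv:math/0412128.

\bibitem{Ka2} I.~Kapovich, \emph{Clusters, currents, and Whitehead's algorithm}, Experiment. Math. \textbf{16} (2007), no.~1; arXiv:math/0511478.

\bibitem{Ka3} I.~Kapovich, \emph{Generic-case complexity of Whitehead's algorithm, revisited}, arXiv:1903.07040.

\bibitem{KSS} I.~Kapovich, P.~Schupp and V.~Shpilrain, \emph{Generic properties of Whitehead's algorithm and isomorphism rigidity of random one-relator groups}, Pacific J. Math. \textbf{223} (2006), 113--140.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{RVW} A.~Roig, E.~Ventura and P.~Weil, \emph{On the complexity of the Whitehead minimization problem}, arXiv:math/0608779.

\bibitem{Wh} J.~H.~C.~Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. (2) \textbf{37} (1936), 782--800.

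\end{thebibliography}

\end{document}
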